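\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalize]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\title[Torsion paths and Galois Lie algebras]{Torsion paths and Galois Lie algebras for CM elliptic curves}
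\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be the Gaussian or the Eisenstein elliptic curve, and let $\lambda\mid\ell$ be the ramified prime of its endomorphism ring. We prove that for every $n\geq 1$ the $\ell$-adic Galois Lie algebra of $E\setminus E[\lambda^n]$ is free, and we determine the degrees of its generators. This is an elliptic analogue of theorems of Deligne and Hirose on $\mathbb{G}_m\setminus\mu_N$. The main step is to show that a Galois group with restricted ramification acts simply transitively on a set of pro-$\ell$ paths.
\end{abstract}

\maketitle

\section{Introduction}

The Galois action on the pro-$\ell$ fundamental group of a curve gives rise to a graded Lie algebra, the \emph{Galois Lie algebra} of the curve. Deligne and Ihara conjectured that for $\mathbb{P}^1\setminus\{0,1,\infty\}$ it is free on one generator in each odd degree at least $3$. Generation was proved by Hain and Matsumoto \cite{HM03}, and freeness by Brown \cite{Bro12}. For $\mathbb{G}_m\setminus\mu_N$, freeness follows from work of Deligne \cite{Del10} when $N\in\{2,3,4,8\}$, and of Hirose \cite{Hir24} when $N$ is any power of $2$ or $3$. The next case is that of an elliptic curve with complex multiplication, punctured at torsion points.

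\begin{question}[{cf.\ \cite{Gon08}, \cite{Mal20}, \cite{Ish23}}] \label{the:question}
Let $E$ be an elliptic curve with complex multiplication by $\OO$, and let $\mathfrak{n}\subseteq\OO$ be a nonzero ideal. What is the Galois Lie algebra of $E\setminus E[\mathfrak{n}]$? In particular, is it free?
\end{question}

The part of depth one is described by the elliptic polylogarithms of Beilinson and Levin \cite{BL94}. For the Gaussian and Eisenstein curves at prime level, Goncharov \cite{Gon08} and Malkin \cite{Mal20} related the part of depth two of its motivic and Hodge versions to Bianchi threefolds. For $\mathfrak{n}=(1)$ and split primes $\ell\geq 5$, Ishii \cite[Conjecture 2.3]{Ish23} conjectured that the Lie algebra is free; see also \cite{Ish26}. We know of no pair $(E,\mathfrak{n})$ for which a determination of the whole Lie algebra has been published.

In this article we answer \Cref{the:question} for two infinite families of levels. Throughout, $(K,\ell,\lambda,m,E)$ is one of the two rows below, and $\OO$ is the ring of integers of $K$.
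\[
\begin{array}{c|c|c|c|c}
K & \ell & \lambda & m & E\\ \hline
\Q(i) & 2 & 1+i & 3 & Y^2Z=X^3-XZ^2\\
\Q(\sqrt{-3}) & 3 & \sqrt{-3} & 2 & X^3+Y^3=Z^3
\end{array}
\]
Set $X_n\coloneqq E\setminus E[\lambda^n]$, and let $\g_n$ be its $\ell$-adic Galois Lie algebra with coefficients in $K_\lambda$ (\Cref{def:lie}). It is bigraded: the part of bidegree $(a,b)$ is the eigenspace of $\psi^a\bar\psi^b$, where $\psi$ is the character of the Tate module of $E$.

\begin{theorem} \label{the:theorem}
For every $n\geq 1$, the bigraded Lie algebra $\g_n$ is free. Its generators have bidegrees $(a,b)$ with $a,b\geq 1$. The number of generators in such a bidegree is
\begin{enumerate}[label=(\alph*)]
\item $\ell^{\,n-m}$, if $n\geq m$;
\item one if $a\equiv b \pmod{\ell^{\,m-n}}$ and zero otherwise, if $n<m$.
\end{enumerate}
\end{theorem}

For example, for the Gaussian curve with two punctures there is one generator for each pair $a,b\geq1$ with $a\equiv b \pmod 4$. These are the bidegrees in Ishii's conjecture, together with $(1,1)$.

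The proof compares two bounds. The upper bound comes from Galois cohomology, by the argument of Hain and Matsumoto \cite{HM03}. The lower bound comes from the following theorem, which is our main new ingredient. Let $\Omega$ be the maximal pro-$\ell$ extension of $K$ unramified outside $\lambda$. Call a $K$-rational tangent vector at the origin of $E$ \emph{integral} if it generates the tangent line of the smooth model of $E$ over $\OO[1/\ell]$.

\begin{theorem} \label{transitivity}
Let $n\geq m$, let $Q$ generate the $\OO$-module $E[\lambda^n]$, and let $v$ be an integral tangent vector. Then $\Gal(\Omega/K(E[\lambda^n]))$ acts simply transitively on the set of pro-$\ell$ paths from $v$ to $Q$ in $X_{n-m}$.
\end{theorem}

In other words, the non-abelian Kummer cocycle of $Q$ is a bijection from a Galois group onto a geometric fundamental group. The link between Galois Lie algebras and groups such as $\Gal(\Omega/K)$ goes back to Sharifi \cite{Sha02}. He, and later Ishii \cite{Ish23}, used it in the opposite direction, deducing faithfulness of the Galois action from freeness of the Lie algebra.

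We prove \Cref{transitivity} in \Cref{transitivity:section} and deduce \Cref{the:theorem} in \Cref{main:section}. The levels $n<m$ need one further step, a reduction modulo $\lambda$ modelled on Deligne's argument in \cite{Del10}.

We point out that our method does not reach the level $n=0$ or other primes $\ell$, so Ishii's conjecture itself is not settled here. Some restriction on the level is to be expected: in the cyclotomic case, freeness fails at every prime level $N\geq5$ \cite{Gon01}.

\section{Background}

\subsection{The two curves}
The curve $E$ has complex multiplication by $\OO$ over $K$ and good reduction outside $\lambda$. The points of $E[\lambda^m]$ are $K$-rational, and the map $\OO^\times\to(\OO/\lambda^m)^\times$ is bijective. The Tate module $T\coloneqq T_\ell E$ is free of rank one over $\OO_\lambda=\Z_\ell[\lambda]$, and $G\coloneqq\Gal(\Omega/K)$ acts on it by a character
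\[
\psi\colon G\longrightarrow 1+\lambda^m\OO_\lambda .
\]
This character is surjective. Indeed, for $n\geq m$ the field $K(E[\lambda^n])$ contains the ray class field modulo $\lambda^n$ \cite[Theorem II.5.6]{Sil94}, which has degree $\ell^{\,n-m}$ over $K$. By the Weil pairing, $\psi\bar\psi$ is the cyclotomic character. We write
\[
G_n\coloneqq\Gal(\Omega/K(E[\lambda^n])),\qquad \Gamma\coloneqq\ker\psi .
\]

The field $K$ contains $\mu_\ell$ and has class number one. By Kummer theory, $\Hom(G,\mu_\ell)\cong\OO[1/\ell]^\times\otimes\F_\ell$, which has dimension two. Hence $G$ is topologically generated by two elements. By Schreier's formula, $G_n$ is generated by $[G:G_n]+1$ elements.

\subsection{Fundamental groups and paths}
For a curve $Y$ with base points $p_1,p_2$, possibly tangential, let $\PP(Y;p_1,p_2)$ be the set of geometric pro-$\ell$ paths from $p_1$ to $p_2$. It is a right torsor under the geometric pro-$\ell$ fundamental group at $p_1$. The Galois action is functorial and respects composition of paths. We use the following standard facts; see \cite[Expos\'es V and XIII]{SGA1} and \cite[\S\S14--15]{Del89}.
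\begin{enumerate}[label=\textbf{(P\arabic*)}, ref=(P\arabic*)]
\item\label{p:cover} If $f\colon Y'\to Y$ is a geometrically Galois \'etale cover of $\ell$-power degree, then $\PP(Y;f(p_1'),p_2)$ is the disjoint union of the sets $\PP(Y';p_1',p_2')$ with $f(p_2')=p_2$.
\item\label{p:unram} The action on $\PP(Y;p_1,p_2)$ is unramified at every prime not dividing $\ell$ where the curve, its punctures and the base points have good reduction.
\item\label{p:abelian} For $P\in E[\ell^\infty]=(T\otimes\Q)/T$, the Galois set $\PP(E;0,P)$ is the preimage of $P$ in $T\otimes\Q$.
\item\label{p:tangent} The paths from $v$ to $\alpha v$ inside the punctured tangent line form the Kummer torsor of $\alpha$. In particular, the Galois group acts on the loop around a tangential base point by the cyclotomic character.
\end{enumerate}

Fix an integral tangent vector $v$. Let $\pi_n$ be the geometric pro-$\ell$ fundamental group of $X_n$ at $v$, and let $t_0\in\pi_n$ be the loop around the origin. At a puncture $P\neq0$ we use the translate $v_P$ of $v$ as base point.

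The Galois action on the Frattini quotient $E[\ell]$ of $\pi_0$ is trivial. The actions on $\pi_0$ and on its path torsors with rational endpoints therefore have pro-$\ell$ image, and they factor through $G$ by \ref{p:unram}. The isogeny $\lambda^n$ embeds $\pi_n$ in the fundamental group of $X_0$ at the integral vector $\lambda^nv$, so $G$ also acts on $\pi_n$. For the same reasons, $G_n$ acts on $\PP(X_n;v,v_P)$.

\subsection{Galois Lie algebras}
The \emph{weight filtration} of $\pi_n$ is given by $W^1=\pi_n$ and $W^2=\ker(\pi_n\to T)$, and for $j\geq3$ the group $W^j$ is topologically generated by the $[W^i,W^{j-i}]$. The associated graded Lie algebra $L_n=\bigoplus_j L_n^j$ is the free Lie algebra over $\Z_\ell$ on a basis of $T$, in degree $1$, and on the loops $t_P$ around the nonzero punctures, in degree $2$ \cite{Laz54}.

Choose a basis $x,y$ of $T\otimes_{\Z_\ell}K_\lambda$ on which $\alpha\in\OO_\lambda$ acts by $\alpha$ and $\bar\alpha$ respectively, scaled so that
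\begin{equation} \label{relation}
[x,y]=\sum_{P\in E[\lambda^n]}t_P .
\end{equation}
Give $x$, $y$ and $t_P$ the bidegrees $(1,0)$, $(0,1)$ and $(1,1)$. Then $G_n$ acts in bidegree $(a,b)$ by $\psi^a\bar\psi^b$. These characters are pairwise distinct, because $\psi$ has open image.

\begin{definition} \label{def:lie}
For $j\geq1$, let $\Gamma^j\subseteq G$ be the subgroup acting trivially on $W^i\pi_n/W^{i+j}\pi_n$ for all $i$. It depends on $n$, and $\Gamma^1=\Gamma$. The \emph{Galois Lie algebra} of $X_n$ is
\[
\g_n\coloneqq\bigoplus_{j\geq1}\g_n^j,\qquad \g_n^j\coloneqq(\Gamma^j/\Gamma^{j+1})\otimes_{\Z_\ell}K_\lambda,
\]
with the bracket induced by commutators.
\end{definition}

For $g\in\Gamma^j$, the map $w\mapsto g(w)w^{-1}$ induces a derivation $D_g$ of $L_n$ of degree $j$, and $D_g=0$ if and only if $g\in\Gamma^{j+1}$. Thus $\g_n$ is a Lie algebra of derivations of $L_n\otimes K_\lambda$. It is stable under $G_n$, hence bigraded. Moreover, $\Gamma/\Gamma^j$ is a torsion-free nilpotent compact $\ell$-adic Lie group of dimension $\sum_{i<j}\dim\g_n^i$. By \ref{p:tangent}, every $D\in\g_n$ kills $t_0$.

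\begin{lemma} \label{conjugator}
Let $P\neq0$ be a puncture of $X_n$, let $p\in\PP(X_n;v,v_P)$, and let $t_P\in\pi_n$ be the loop around $P$ defined by $p$. For $g\in\Gamma^j$, write $g(p)=pc$. Then $c\in t_P^{\Z_\ell}\,W^{\max(j,2)}$. Consequently, every $D\in\g_n^j$ satisfies $Dt_P=[u_P,t_P]$ for some $u_P$ of degree $j$, and $u_P=0$ if $j=1$.
\end{lemma}

\begin{proof}
Since $\psi(g)=1$, we have $c\in W^2$ by \ref{p:abelian}. Suppose that $c=t_P^sc'$ with $c'\in W^i$ and $2\leq i<j$. Then $g(t_P)=c'^{-1}t_Pc'$, so the class of $c'$ in $L_n^i$ commutes with the free generator $t_P$. It is therefore a multiple of $t_P$, and after changing $s$ we get $c'\in W^{i+1}$. This proves the first claim by induction. For $D=D_g$, take $u_P$ to be the class of $c'^{-1}$ in $L_n^j$.
\end{proof}

The element $u_P$ is unique up to multiples of $t_P$. If $D$ is bihomogeneous, we choose $u_P$ of the same bidegree. We also set $u_0\coloneqq0$.

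\begin{lemma} \label{units}
For $\zeta\in\OO^\times$, every $D\in\g_n$ commutes with the automorphism $x\mapsto\zeta x$, $y\mapsto\zeta^{-1}y$, $t_P\mapsto t_{\zeta P}$.
\end{lemma}

\begin{proof}
The group $\Gamma$ fixes $\mu_{\ell^\infty}$, so by \ref{p:tangent} it fixes a path from $v$ to $\zeta v$. Using this path, $\zeta$ induces an automorphism of $\pi_n$ that commutes with $\Gamma$. Its associated graded is the stated map.
\end{proof}

\section{Proof of \Cref{transitivity}} \label{transitivity:section}

\subsection{The case $n=m$}
Here $Q$ is $K$-rational and $G_m=G$. Put $\PP\coloneqq\PP(X_0;v,Q)$, fix $p\in\PP$, and write $g(p)=pc_g$ with $c_g\in\pi_0$. By \ref{p:abelian}, the path $p$ maps to a generator $z$ of $\lambda^{-m}T$, and $c_g$ maps to $(\psi(g)-1)z\in T$. Choose $g_1,g_2\in G$ with
\[
\psi(g_1)=1+\lambda^{m+1},\qquad\psi(g_2)=1+\lambda^m,
\]
and put $w_i\coloneqq c_{g_i}$. The images $\lambda^{m+1}z$ and $\lambda^mz$ form a $\Z_\ell$-basis of $T$, so $w_1,w_2$ freely generate $\pi_0$. The map $g\mapsto c_g$ induces a homomorphism $G\to T/\ell T$ sending $g_1,g_2$ to a basis. Since $G$ has two generators, it is generated by $g_1$ and $g_2$.

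Let $A\coloneqq\F_\ell[[\pi_0]]$, with augmentation ideal $J$. Then $\gr_JA$ is the free associative algebra $\F_\ell\langle\xi,\eta\rangle$ on the classes $\xi$ of $w_1-1$ and $\eta$ of $w_2-1$. The group $G$ acts trivially on it. Hence, for $g\in G$, the operator $g-1$ induces a derivation $d_g$ of degree one.

\begin{lemma} \label{derivation}
For every $g\in G$ we have $d_g(\xi)=0$ and $d_g(\eta)\in\F_\ell\,\xi^2$.
\end{lemma}

\begin{proof}
The elements $d_g(\xi)$ and $d_g(\eta)$ are the classes of $g(w_i)w_i^{-1}-1$ in $J^2/J^3$, for $i=1$ and $i=2$. Write
\[
g(w_i)w_i^{-1}=w_1^{\ell r_i}\,w_2^{\ell s_i}\,w_i',\qquad w_i'\in[\pi_0,\pi_0].
\]
The factor $w'_i$ contributes a multiple of $[\xi,\eta]$. If $\ell=3$, the other two factors lie in $1+J^3$. If $\ell=2$, they contribute $r_i\xi^2+s_i\eta^2$. In that case the image of $g(w_2)w_2^{-1}$ in $T$ lies in $\lambda^3T=2\lambda T$, so $s_2$ is even. The image of $g(w_1)w_1^{-1}$ lies in $\lambda^4T=4T$, so $r_1$ and $s_1$ are even. For both primes we obtain
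\[
d_g(\xi)=\alpha[\xi,\eta],\qquad d_g(\eta)=\beta[\xi,\eta]+\varepsilon\xi^2
\]
with $\alpha,\beta,\varepsilon\in\F_\ell$.

The class of $t_0-1$ in $J^2/J^3$ is a nonzero multiple of $[\xi,\eta]$. The cyclotomic character of $G$ is trivial modulo $\ell$, so $g(t_0)-t_0\in J^{2\ell}\subseteq J^4$ by \ref{p:tangent}. Therefore
\[
0=d_g[\xi,\eta]=\alpha\,[[\xi,\eta],\eta]+\beta\,[\xi,[\xi,\eta]].
\]
The two brackets are linearly independent, so $\alpha=\beta=0$.
\end{proof}

Filter $M\coloneqq\F_\ell[[\PP]]=pA$ by the submodules $pJ^k$. For $w\in A$ we have
\[
(g-1)(pw)=p\,\bigl((c_g-1)\,g(w)+g(w)-w\bigr).
\]
Thus $g_1-1$ and $g_2-1$ raise the filtration by one. On $\gr M=\F_\ell\langle\xi,\eta\rangle$ they induce
\[
S_1(w)=\xi w+d_{g_1}(w),\qquad S_2(w)=\eta w+d_{g_2}(w).
\]
By \Cref{derivation}, each $d_g$ lowers the degree in $\eta$. Hence $S_{i_1}\cdots S_{i_k}(1)$ is the monomial indexed by $(i_1,\dots,i_k)$, plus terms of lower degree in $\eta$. These $2^k$ elements therefore form a basis of $\gr^kM$.

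Let $\Phi$ be the free pro-$\ell$ group on two generators, mapping onto $G$ via $g_1,g_2$. We have shown that the map $\F_\ell[[\Phi]]\to M$, $\varphi\mapsto\varphi(p)$, is bijective on associated graded modules. By completeness it is bijective. It is induced by the continuous map of profinite sets $\Phi\to G\to\PP$, so this map is bijective as well. Hence $G$ acts simply transitively on $\PP$.

\subsection{The general case}
Let $k\coloneqq n-m$. The point $\lambda^kQ$ generates $E[\lambda^m]$, and the vector $\lambda^kv$ is integral. By the previous case and \ref{p:cover}, the group $G$ acts simply transitively on
\[
\PP(X_0;\lambda^kv,\lambda^kQ)=\bigsqcup_{\lambda^kQ'=\lambda^kQ}\PP(X_k;v,Q').
\]
An element $g$ sends the piece indexed by $Q'$ to the piece indexed by $g(Q')$. So the stabilizer of $Q$, which is $G_n$, acts simply transitively on $\PP(X_k;v,Q)$. \qed

\section{Proof of \Cref{the:theorem}} \label{main:section}

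Let $\mathfrak{f}_n$ be the free bigraded Lie algebra over $K_\lambda$ with the generators listed in \Cref{the:theorem}. It is finite-dimensional in each degree.

\subsection{The upper bound}

\begin{proposition} \label{upper:bound}
For every $n\geq1$ there is a surjection of bigraded Lie algebras $\mathfrak{f}_n\to\g_n$.
\end{proposition}

\begin{proof}
We first restrict the bidegrees that occur. Let $D\in\g_n$ have bidegree $(a,b)$ with $b\leq0$, so that $a\geq1$. The only elements of $L_n\otimes K_\lambda$ whose second degree is at most $0$ are the multiples of $x$. Hence $Dx=0$. All $u_P$ vanish too: for the same reason if $a+b\geq2$, and by \Cref{conjugator} if $a+b=1$. Applying $D$ to \eqref{relation} gives $[x,Dy]=0$. As $Dy$ has degree at least $2$, it is zero, and so $D=0$. By symmetry, only bidegrees with $a,b\geq1$ occur.

If $n<m$, the units congruent to $1$ modulo $\lambda^n$ form a cyclic group of order $\ell^{\,m-n}$. Such a unit $\zeta$ fixes all punctures and acts in bidegree $(a,b)$ by $\zeta^{a-b}$. By \Cref{units}, only bidegrees with $a\equiv b\pmod{\ell^{\,m-n}}$ occur in $\g_n$.

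It remains to show that $\g_n^{\mathrm{ab}}$ has dimension at most $d\coloneqq[G:G_n]$ in each bidegree $(a,b)$. Here we follow \cite{HM03}. Fix $j>a+b$, and let $\mathfrak{u}$ be the Lie algebra of $\Gamma/\Gamma^j$, tensored with $K_\lambda$. It is filtered, with associated graded $\g_n/\g_n^{\geq j}$. Choose $\gamma\in G_n$ such that $\psi(\gamma)$ lies in $\Z_\ell^\times$ and has infinite order. It acts on $\g_n^i$ by $\psi(\gamma)^i$, so its eigenspaces give an isomorphism of Lie algebras $\mathfrak{u}\cong\g_n/\g_n^{\geq j}$. On $\mathfrak{u}^{\mathrm{ab}}$ the group $G_n$ acts through the abelian group $G_n/\Gamma$, and so it preserves these eigenspaces. The induced isomorphism of abelianizations is therefore $G_n$-equivariant.

Let $V$ be the line $K_\lambda$ with the action $\psi^a\bar\psi^b$. The dimension we want to bound is that of
\[
\Hom_{G_n}(\mathfrak{u}^{\mathrm{ab}},V)\subseteq H^1(\Gamma,V)^{G_n}.
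\]
The abelian group $G_n/\Gamma$ acts nontrivially on $V$, so $H^*(G_n/\Gamma,V)=0$. By inflation and restriction, the right-hand side equals $H^1(G_n,V)$. A cocycle is determined by its values on $d+1$ generators of $G_n$, and the coboundaries form a line. Hence $\dim H^1(G_n,V)\leq d$.
\end{proof}

\subsection{The levels $n\geq m$}
Put $k\coloneqq n-m$ and $d\coloneqq\ell^k$, and let $Q$ generate $E[\lambda^n]$. For $D\in\g_n$, let $\bar u_Q$ be the image of $u_Q$ in $L_k\otimes K_\lambda$. It is well defined, since $t_Q$ maps to zero. The next proposition contains part (a) of \Cref{the:theorem}.

\begin{proposition} \label{large:levels}
The surjection $\mathfrak{f}_n\to\g_n$ is an isomorphism. Moreover, for every $j\geq2$, the map $D\mapsto\bar u_Q$ gives an isomorphism $\Gamma^j/\Gamma^{j+1}\cong L_k^j$.
\end{proposition}

\begin{proof}
The enveloping algebra of $L_k$ has Hilbert series $(1-2s-(d-1)s^2)^{-1}$. By the Poincar\'e--Birkhoff--Witt theorem, the enveloping algebra of $L_k^{\geq2}$ has Hilbert series
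\begin{equation} \label{series}
\frac{(1-s)^2}{1-2s-(d-1)s^2}=\Bigl(1-\frac{d\,s^2}{(1-s)^2}\Bigr)^{-1}.
\end{equation}
This is also the series of the enveloping algebra of $\mathfrak{f}_n$. Hence $\dim\mathfrak{f}_n^i=\rk L_k^i$ for all $i\geq2$.

Fix $p\in\PP(X_k;v,Q)$ and write $g(p)=pc_g$. By \ref{p:abelian}, we have $c_g\in W^2\pi_k$ if and only if $g\in\Gamma$. By \Cref{transitivity}, the group $\Gamma$ thus acts transitively on $pW^2\pi_k$. So it acts transitively on
\[
N\coloneqq W^2\pi_k/W^j\pi_k,\qquad\text{by}\quad w\mapsto c_g\,g(w).
\]
By \Cref{conjugator}, the subgroup $\Gamma^j$ acts trivially. The action is given by a continuous homomorphism of $\ell$-adic Lie groups $\Gamma/\Gamma^j\to N\rtimes\Aut(N)$, so it is analytic. Transitivity now gives
\[
\sum_{i<j}\dim\g_n^i=\dim\Gamma/\Gamma^j\;\geq\;\dim N=\sum_{i<j}\dim\mathfrak{f}_n^i .
\]
Together with \Cref{upper:bound}, this proves the first claim and shows that equality holds.

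It follows that the stabilizer of $1\in N$ in $\Gamma/\Gamma^j$ is finite. It is trivial, since $\Gamma/\Gamma^j$ is torsion-free. Thus $\Gamma^j=\{g\in\Gamma: c_g\in W^j\pi_k\}$ for all $j\geq2$. By transitivity, the homomorphism $\Gamma^j\to L_k^j$ induced by $g\mapsto c_g^{-1}$ is surjective, and its kernel is $\Gamma^{j+1}$. This is the second claim.
\end{proof}

\subsection{The levels $n<m$}
From now on all Lie algebras have coefficients in $K_\lambda$. Let $1\leq n<m$ and $e\coloneqq\ell^{\,m-n}$. Every element of $\g_m$ induces an element of $\g_n$ on the quotient $L_n$ of $L_m$. We will find elements $D_{a,b}\in\g_m$, one for each generator of $\mathfrak{f}_n$, whose images freely generate a subalgebra of $\g_n$. By \Cref{upper:bound}, this proves part (b) of \Cref{the:theorem}.

Write $L\coloneqq L_m$, $L'\coloneqq L^{\geq2}$ and $L''\coloneqq[L',L']$. The ring $R\coloneqq K_\lambda[x,y]$ acts on $L'/L''$ through the adjoint action, and the $t_P$ generate this module. As a subalgebra of a free Lie algebra, $L'$ is free. Comparing with \eqref{series} for $d=\ell^m$, we get
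\[
L'/L''=\bigoplus_{P\in E[\lambda^m]}R\,t_P,
\]
a free $R$-module. The same description holds at every level.

Let $D\in\g_m$ have bidegree $(a,b)$, and put $f\coloneqq x^{a-1}y^{b-1}$. Since $Dt_P\in L''$, relation \eqref{relation} gives $x\cdot Dy=y\cdot Dx$ in $L'/L''$. So there are unique scalars $h_P$ such that
\[
Dx\equiv[x,h],\qquad Dy\equiv[y,h]\pmod{L''},\qquad\text{where } h=\sum_Ph_P\,f\,t_P .
\]
For one puncture, this invariant appears in the work of Nakamura \cite{Nak95}. For $P\neq0$, let $b_P$ be the coefficient of $ft_0$ in the class of $u_P$ modulo $L''$.

Part (c) of the next lemma is a form of the distribution relation for elliptic polylogarithms \cite{BL94}. We include a proof in our setting. Let $\kappa\colon\Gamma\to\Z_\ell$ be the Kummer character of $\lambda$. It is nonzero, because the $\ell$-power roots of $\lambda$ do not generate an abelian extension of $K$.

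\begin{lemma} \label{identities}
Put $\rho\coloneqq\lambda^{a-1}\bar\lambda^{b-1}$.
\begin{enumerate}[label=(\alph*)]
\item For $P\neq0$ we have $b_P+h_0=(-1)^{a+b}h_P$.
\item For $\zeta\in\OO^\times$ we have $h_{\zeta P}=\zeta^{a-b}h_P$.
\item For $P\in E[\lambda^{m-1}]$ we have $h_P=\rho\sum_{\lambda P'=P}h_{P'}$, unless $P=0$ and $(a,b)=(1,1)$.
\item If $D=D_g$ with $g\in\Gamma^2=\Gamma$, then $\sum_{P\in E[\lambda]\setminus\{0\}}h_P=\pm\kappa(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lift $h$ to $L'$ and put $D'\coloneqq D+\ad h$. Then $D'x$ and $D'y$ lie in $L''$, and $D't_P=[u_P+h,t_P]$. Applying $D'$ to \eqref{relation}, we find
\[
\sum_{P'}[u_{P'}+h,t_{P'}]\in[x,L'']+[y,L''].
\]
We have $L''/[L',L'']=\Lambda^2(L'/L'')$. Project to the summand $Rt_0\otimes Rt_P$, and then map to $R$ by $f_1t_0\otimes f_2t_P\mapsto f_1(x,y)f_2(-x,-y)$. This kills the images of $\ad x$ and $\ad y$. The term $P'=P$ maps to $(b_P+h_0)f$, the term $P'=0$ maps to $-(-1)^{a+b}h_Pf$, and all other terms map to zero.

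(b) By \Cref{units} and the uniqueness of $h$, the element $h$ is invariant under $\zeta$.

(c) and (d) The isogeny $\lambda\colon X_m\to X_{m-1}$, together with a path from $v$ to $\lambda v$ in the tangent line, gives a filtered homomorphism $\lambda_*\colon\pi_m\to\pi_{m-1}$. It induces the surjection $x\mapsto\lambda x$, $y\mapsto\bar\lambda y$, $t_P\mapsto t_{\lambda P}$ of Lie algebras. By \ref{p:tangent}, it commutes with $g\in\Gamma$ up to conjugation by $t_0^{\pm\kappa(g)}$. In degree $2$ this gives
\[
\lambda_*\circ D_g=(D_g\pm\kappa(g)\ad t_0)\circ\lambda_* .
\]
In particular $\kappa$ vanishes on $\Gamma^3$, and so $\lambda_*\circ D=D\circ\lambda_*$ in degrees at least $3$. The invariant of the derivation induced by $D$ on $L_{m-1}$ is $\sum_{P\in E[\lambda^{m-1}]}h_Pft_P$. By uniqueness it equals $\lambda_*h=\rho\sum_{P'}h_{P'}ft_{\lambda P'}$, up to the term $\pm\kappa(g)t_0$ in degree $2$. Comparing coefficients gives both claims.
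\end{proof}

Fix a generator $Q$ of $E[\lambda^m]$ and put $P\coloneqq\lambda^{m-n}Q$.

\begin{lemma} \label{generators}
Let $a,b\geq1$ with $a\equiv b\pmod e$. There is $D_{a,b}\in\g_m$ of bidegree $(a,b)$ such that $b_P+h_0=1$, and such that $h_0\in\lambda\OO_\lambda$ if $(a,b)\neq(1,1)$.
\end{lemma}

\begin{proof}
For $1\leq r\leq m$, the generators of $E[\lambda^r]$ form one orbit under $\OO^\times$. By \Cref{identities}(b), the absolute value $|h_{P'}|$ is constant on this orbit.

Suppose that $(a,b)\neq(1,1)$, so that $|\rho|<1$. By \Cref{identities}(c),
\begin{equation} \label{decay}
\max_{P'\in E[\lambda^{r-1}]}|h_{P'}|\;\leq\;|\rho|\max_{P'\in E[\lambda^r]}|h_{P'}|\qquad(1\leq r\leq m).
\end{equation}
By \Cref{large:levels} at level $m$, there is $D$ of bidegree $(a,b)$ with $b_Q\neq0$. Then $h\neq0$ by \Cref{identities}(a), and $h_Q\neq0$ by \eqref{decay} with $r=m$.

If $(a,b)=(1,1)$, take $D=D_g$ with $\kappa(g)\neq0$. By parts (b) and (c) of \Cref{identities}, every $h_{P'}$ with $P'\neq0$ is a multiple of $h_Q$. So $h_Q\neq0$ by part (d).

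The preimages of $P$ under $\lambda^{m-n}$ are the $e$ points $\zeta Q$ with $\zeta^e=1$. In both cases we therefore get $h_P=e\rho^{m-n}h_Q\neq0$. Rescale $D$ so that $h_P=(-1)^{a+b}$. Then $b_P+h_0=1$. If $(a,b)\neq(1,1)$, inequality \eqref{decay} with $r=n$ gives $|h_0|<|h_P|=1$.
\end{proof}

\subsubsection*{Conclusion}
Recall that $L_0$ is the free Lie algebra on $x,y$, and write $t\coloneqq t_0=[x,y]\in L_0$. For $D\in\g_n$, let $\bar D$ be the induced derivation of $L_0$, and let $\bar u_P\in L_0$ be the image of $u_P$. The abelianization of $\ker(L_n\to L_0)$ is the free $U(L_0)$-module on the loops around the nonzero punctures. Its summand $U(L_0)\,t_P$ is stable under $\g_n$. This gives a representation of $\g_n$ on $U(L_0)$, namely
\[
D\circ w=\bar D(w)+w\,\bar u_P .
\]
Left multiplication by $t$ commutes with this action, since $\bar Dt=0$. Moreover, $[\g_n,\g_n]$ is zero in degree $2$. We may therefore add the operator $w\mapsto h_0tw$ to the action of $D_{1,1}$, where $h_0$ is the invariant of $D_{1,1}$, and still have a representation. We do so.

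The subalgebra $U(L_0')$ is stable under this representation. Filter it by the powers of its augmentation ideal. The associated graded algebra is the tensor algebra on $L_0'/L_0''=Rt$, with basis the words in the letters $x^iy^jt$. On it, $x$ and $y$ act as commuting derivations.

Let $D=D_{a,b}$ and $f=x^{a-1}y^{b-1}$. The derivation $\bar D+h_0\ad(ft)$ sends $x$ and $y$ into $L_0''$, and it sends $t$ to $h_0[ft,t]$. Hence $\bar D$ raises the filtration by one and induces $h_0\partial_f$, where $\partial_f$ is the derivation given on letters by
\[
\partial_f(f't)=f'\cdot[ft,t]-[ft,f't].
\]
Note that $\partial_f$ has integer coefficients in the basis of words. By \Cref{generators}, for $(a,b)\neq(1,1)$ the element $D_{a,b}$ induces the operator
\[
w\longmapsto(1-h_0)\,w\,(ft)+h_0\,\partial_f(w),\qquad h_0\in\lambda\OO_\lambda .
\]
For $(a,b)=(1,1)$ we have $\partial_1=-\ad t$, so the modified operator is
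\[
w\longmapsto(1-h_0)\,wt-h_0(tw-wt)+h_0\,tw=wt .
\]

Thus each of these operators has coefficients in $\OO_\lambda$, and modulo $\lambda$ it is right multiplication by the letter $x^{a-1}y^{b-1}t$. Apply a product of $r$ of the $D_{a,b}$ to $1$. The result lies in the $r$-th step of the filtration, and its class reduces modulo $\lambda$ to a word of length $r$. Different products give different words, so all these products are linearly independent. Hence the images of the $D_{a,b}$ freely generate a Lie subalgebra of $\g_n$. This subalgebra is isomorphic to $\mathfrak{f}_n$, and by \Cref{upper:bound} it is all of $\g_n$. \qed

\begin{thebibliography}{SGA1}

\bibitem[BL94]{BL94} A.~Beilinson and A.~Levin, \emph{The elliptic polylogarithm}, Motives, Proc. Sympos. Pure Math. \textbf{55}, Part 2 (1994), 123--190.

\bibitem[Bro12]{Bro12} F.~Brown, \emph{Mixed Tate motives over $\Z$}, Ann. of Math. \textbf{175} (2012), 949--976.

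\bibitem[Del89]{Del89} P.~Deligne, \emph{Le groupe fondamental de la droite projective moins trois points}, Galois groups over $\Q$, MSRI Publ. \textbf{16} (1989), 79--297.

\bibitem[Del10]{Del10} P.~Deligne, \emph{Le groupe fondamental unipotent motivique de $\mathbb{G}_m-\mu_N$, pour $N=2,3,4,6$ ou $8$}, Publ. Math. IH\'ES \textbf{112} (2010), 101--141.

\bibitem[Gon01]{Gon01} A.~B. Goncharov, \emph{The dihedral Lie algebras and Galois symmetries of $\pi_1^{(l)}(\mathbb{P}^1-(\{0,\infty\}\cup\mu_N))$}, Duke Math. J. \textbf{110} (2001), 397--487.

\bibitem[Gon08]{Gon08} A.~B. Goncharov, \emph{Euler complexes and geometry of modular varieties}, Geom. Funct. Anal. \textbf{17} (2008), 1872--1914.

\bibitem[HM03]{HM03} R.~Hain and M.~Matsumoto, \emph{Weighted completion of Galois groups and Galois actions on the fundamental group of $\mathbb{P}^1-\{0,1,\infty\}$}, Compositio Math. \textbf{139} (2003), 119--167.

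\bibitem[Hir24]{Hir24} M.~Hirose, \emph{Mixed Tate motives and cyclotomic multiple zeta values of level $2^n$ or $3^n$}, arXiv:2408.15975.

\bibitem[Ish23]{Ish23} S.~Ishii, \emph{On the kernels of the pro-$p$ outer Galois representations associated to once-punctured CM elliptic curves}, arXiv:2312.04196.

\bibitem[Ish26]{Ish26} S.~Ishii, \emph{On graded Lie algebras associated to once-punctured elliptic curves with complex multiplication}, arXiv:2602.00615.

\bibitem[Laz54]{Laz54} M.~Lazard, \emph{Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. \textbf{71} (1954), 101--190.

\bibitem[Mal20]{Mal20} N.~Malkin, \emph{Motivic fundamental groups of CM elliptic curves and geometry of Bianchi hyperbolic threefolds}, arXiv:2010.07238.

\bibitem[Nak95]{Nak95} H.~Nakamura, \emph{On exterior Galois representations associated with open elliptic curves}, J. Math. Sci. Univ. Tokyo \textbf{2} (1995), 197--231.

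\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[Sha02]{Sha02} R.~Sharifi, \emph{Relationships between conjectures on the structure of pro-$p$ Galois groups unramified outside $p$}, Proc. Sympos. Pure Math. \textbf{70} (2002), 275--284.

\bibitem[Sil94]{Sil94} J.~H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Grad. Texts in Math. \textbf{151}, Springer, 1994.

\end{thebibliography}

\end{document}
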